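\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\title{Intrinsic volumes of L\'evy convex hulls by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51; 60D05; 52A22}

\begin{document}

\begin{abstract}
Molchanov and Wespi found a condition under which the intrinsic volumes
of the closed convex hull of a L\'evy path have finite $p$th moments,
and computed their means for symmetric $\alpha$-stable processes with
$\alpha>1$. We give short proofs of both theorems. The means are
derived from one observation: the volumes that the last step of a walk
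adds to its hull, summed over the cyclic shifts of the steps, telescope
to the volume of a cylinder. The moment condition is obtained in a
necessary and sufficient form.
\end{abstract}

\maketitle

The mean intrinsic volumes of the convex hull of a symmetric stable
process were found by Molchanov and Wespi \cite[Th.~2.3]{MW}, following
work on the Brownian case \cite{Eldan} and on the mean width
\cite{KLM}. Their proof quotes a formula for random walks from
\cite{VZ}, a version of which goes back to \cite{BNB}. That formula is
proved by counting the facets of a walk in general position, lifted to
one more dimension. Bolotin and Zaporozhets \cite{BZ1} recently derived
it, together with an extension to mixed volumes, from an identity for
valuations. This identity compares the hulls of all rearrangements of a
walk with the zonotopes spanned by the cycle sums of all permutations;
a short proof of it is indicated in \cite[Rem.~2.3]{BZ2}.

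We use three standard facts about convex bodies (non-empty compact
convex sets) in $\R^d$, see \cite[Sec.~4.2,~5.1,~5.3]{Schneider}. Write
$V_d$ for the volume, $B^d$ for the unit ball, $\kappa_d=V_d(B^d)$, and
$M|E$ for the orthogonal projection of $M$ onto a subspace $E$. The
\emph{intrinsic volumes} $V_0=1,V_1,\dots,V_d$ satisfy the Steiner and
Kubota formulae
\begin{align}
  V_d(M+B^d)&=\sum_{j=0}^d\kappa_{d-j}V_j(M),\label{eq:steiner}\\
  V_j(M)&=c_{d,j}\int V_j(M|E)\,dE,\label{eq:kubota}
\end{align}
where $dE$ is the invariant probability measure on $j$-dimensional
subspaces and $c_{d,j}>0$ is a constant. The \emph{mixed volume}
$V(M_1,\dots,M_d)$ is symmetric in its arguments, equals $V_d(M)$ if
they all equal $M$, and equals $|\det(x_1,\dots,x_d)|/d!$ if $M_i$ is
the segment $[0,x_i]$ for each $i$. It is the integral of the support
function $h(M_1,u)=\max_{x\in M_1}\langle x,u\rangle$ with respect to a
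finite measure on the unit sphere that depends only on $M_2,\dots,M_d$.

Throughout, $X$ is a L\'evy process in $\R^d$ with $X(0)=0$, c\`adl\`ag
paths and L\'evy measure $\nu$, and
\[
  Z_s=\cl\conv\{X(t):0\le t\le s\},\qquad Z=Z_1.
\]

Section~\ref{sec:moments} proves the integrability theorem
\cite[Th.~1.1]{MW} by separating the large jumps of $X$. This replaces
the stopping times, renewal process and mixed volume expansion of the
original argument. Section~\ref{sec:means}, which is independent of
Section~\ref{sec:moments}, proves the formula for the means. The random
walk formula is obtained there from Fubini's theorem, a telescoping sum
and induction on the dimension. No facets, general position, lifting,
valuations or cycle statistics of permutations are needed.

Averaging over cyclic shifts is a classical device
\cite{Spitzer,Baxter}. For $d=1$, our use of it is essentially the
argument, usually credited to Dyson, for Kac's formula for the expected
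maximum of a random walk \cite{Kac}. We know of no earlier appearance
of its $d$-dimensional form, Lemma~\ref{lem:cyclic}. The passage to
continuous time by sampling on a grid follows \cite{MW} and \cite{BZ1}.

\section{Moments of the intrinsic volumes}
\label{sec:moments}

For $p>0$, consider the condition
\begin{equation}\label{eq:tail}
  \int_{\|x\|>1}\|x\|^p\,\nu(dx)<\infty,
\end{equation}
and let $\beta_\nu$ be the supremum of those $p$ that satisfy it. By
\cite[Thms.~25.3,~25.18]{Sato}, for each $s>0$ this condition is
equivalent to $\E\|X(s)\|^p<\infty$, and also to
$\E\sup_{t\le s}\|X(t)\|^p<\infty$.

\begin{theorem}\label{thm:moments}
Let $p,s>0$. Then $\E V_j(Z_s)^p<\infty$ for all $j=0,\dots,d$ if and
only if \eqref{eq:tail} holds. In particular, these moments are finite
whenever $0\le p<\beta_\nu$ and $s\ge0$.
\end{theorem}

\begin{proof}
Let $L\supset B^d$ be a convex body and $e$ a unit vector. By Fubini's
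theorem, $V_d(L+[0,te])=V_d(L)+tV_{d-1}(L|e^\perp)$. For $t\ge1$ this
is at most $tV_d(L+[0,e])\le tV_d(L+L)$. Hence
\begin{equation}\label{eq:segment}
  V_d(L+[0,x])\le 2^d\|x\|\,V_d(L),\qquad \|x\|\ge1.
\end{equation}

By the L\'evy--It\^o decomposition, $X$ is the sum of the compound
Poisson process of its jumps of norm greater than $1$ and an
independent L\'evy process $Y$ with bounded jumps. Thus
$R=\sup_{t\le s}\|Y(t)\|$ has all moments. If $\eta_1,\dots,\eta_N$ are
the large jumps up to time $s$, then
\[
  Z_s+B^d\subset(R+1)B^d+[0,\eta_1]+\dots+[0,\eta_N].
\]
Adding the segments one at a time and using \eqref{eq:segment} gives
\[
  V_d(Z_s+B^d)\le\kappa_d(R+1)^d\prod_{i=1}^N\bigl(2^d\|\eta_i\|\bigr).
\]
The $\eta_i$ form a Poisson process with intensity $s\nu$ on
$\{\|x\|>1\}$, independent of $R$. Therefore
\[
  \E V_d(Z_s+B^d)^p\le\kappa_d^p\,\E(R+1)^{dp}\,
  \exp\Bigl\{s\int_{\|x\|>1}\bigl(2^{dp}\|x\|^p-1\bigr)\,\nu(dx)\Bigr\}.
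\]
This is finite under \eqref{eq:tail}, and then so is each
$\E V_j(Z_s)^p$ by \eqref{eq:steiner}. The converse follows from
$V_1(Z_s)\ge V_1([0,X(s)])=\|X(s)\|$. The cases $p=0$ and $s=0$ of the
last assertion are trivial.
\end{proof}

\section{Mean intrinsic volumes}
\label{sec:means}

Suppose that $X$ is \emph{symmetric $\alpha$-stable} with
$1<\alpha\le2$. Then
\begin{equation}\label{eq:zonoid}
  \E\exp\{\imath\langle X(t),u\rangle\}=\exp\{-t\,h(K,u)^\alpha\},
  \qquad u\in\R^d,\ t\ge0,
\end{equation}
for an origin-symmetric convex body $K$, the \emph{associated zonoid}
of $X(1)$, see \cite{Molchanov}. We allow $K$ to have empty interior.

We begin with a deterministic identity for a path whose steps repeat
with period $m$.

\begin{lemma}\label{lem:cyclic}
Let $m\ge1$, and let $x,z_0,z_1,\ldots\in\R^d$ satisfy $z_{i+m}=z_i+x$
for all $i$. Put $A_k=\conv\{z_k,\dots,z_{k+m-1}\}$ and
$H_k=\conv\{z_k,\dots,z_{k+m}\}$. Then
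\[
  \sum_{k=0}^{m-1}\bigl(V_d(H_k)-V_d(A_k)\bigr)
  =\|x\|\,V_{d-1}(A_0|x^\perp),
\]
where the right-hand side is read as $0$ if $x=0$.
\end{lemma}

\begin{proof}
If $x=0$, then $H_k=A_k$. Otherwise, regard $x$ as pointing upwards.
The projections of the $z_i$ onto $x^\perp$ have period $m$, so all the
sets $A_k$ and $H_k$ have the same projection $P$. Let $f_k(y)$ be the
height of the highest point of $A_k$ over $y\in P$. Since
$z_{k+m}=z_k+x$,
\[
  A_k\subset H_k\subset A_k+[0,x],\qquad
  A_{k+1}\subset H_k\subset A_{k+1}+[-x,0].
\]
Thus, over each $y\in P$, the set $H_k$ has the same lowest point as
$A_k$ and the same highest point as $A_{k+1}$. By Fubini's theorem,
\[
  V_d(H_k)-V_d(A_k)=\int_P\bigl(f_{k+1}(y)-f_k(y)\bigr)\,dy.
\]
The sum over $k$ telescopes, and $f_m-f_0=\|x\|$ because $A_m=A_0+x$.
\end{proof}

For random vectors $\xi_1,\dots,\xi_n$ in $\R^d$, write
$S_m=\xi_1+\dots+\xi_m$ and $C_m=\conv\{0,S_1,\dots,S_m\}$, with
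$C_0=\{0\}$. All random variables averaged in the next theorem and its
proof are non-negative, and their expectations may be infinite.

\begin{theorem}\label{thm:walk}
If $\xi_1,\dots,\xi_n$ are exchangeable, then
\begin{equation}\label{eq:walk}
  \E V_d(C_n)=\sum_{1\le m_1<\dots<m_d\le n}
  \frac{\E|\det(S_{m_1},\dots,S_{m_d})|}{m_1\cdots m_d}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $m\le n$, repeat the steps $\xi_1,\dots,\xi_m$ periodically, and
apply Lemma~\ref{lem:cyclic} to the resulting path, with $z_0=0$ and
$x=S_m$. Up to a translation, $(A_k,H_k)$ is the pair $(C_{m-1},C_m)$
built from a cyclic shift of these $m$ steps. So the $m$ summands in
the lemma are identically distributed, and
\begin{equation}\label{eq:step}
  \E\bigl[V_d(C_m)-V_d(C_{m-1})\bigr]
  =\frac1m\,\E\bigl[\|S_m\|\,V_{d-1}(C_{m-1}|S_m^\perp)\bigr].
\end{equation}
For $d=1$, summing over $m$ gives \eqref{eq:walk}.

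Let $d\ge2$ and argue by induction on $d$. Since $S_m$ is a symmetric
function of $\xi_1,\dots,\xi_m$, these vectors remain exchangeable
given $S_m=x\ne0$, and so do their projections onto $x^\perp$. Apply
the induction hypothesis in $x^\perp$ to the first $m-1$ projections.
As $\|x\|$ times the absolute determinant of the projections of
$y_1,\dots,y_{d-1}$ equals $|\det(y_1,\dots,y_{d-1},x)|$, the
right-hand side of \eqref{eq:step} becomes
\[
  \frac1m\sum_{1\le m_1<\dots<m_{d-1}<m}
  \frac{\E|\det(S_{m_1},\dots,S_{m_{d-1}},S_m)|}{m_1\cdots m_{d-1}}.
\]
Now sum over $m=1,\dots,n$.
\end{proof}

\begin{theorem}\label{thm:main}
If $X$ satisfies \eqref{eq:zonoid} with $1<\alpha\le2$, then
\[
  \E V_j(Z)=\frac{\Gamma(1-1/\alpha)^j\,\Gamma(1/\alpha)^j}
  {\pi^j\,\Gamma(1+j/\alpha)}\,V_j(K),\qquad j=1,\dots,d.
\]
\end{theorem}

\begin{proof}
The projection of $X$ onto a subspace $E$ satisfies \eqref{eq:zonoid}
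in $E$ with the body $K|E$, and its hull is $Z|E$. By
\eqref{eq:kubota} and Fubini's theorem, it therefore suffices to treat
the case $j=d$.

Let $\theta_1,\dots,\theta_d$ be independent copies of $X(1)$ and put
$\delta=\E|\det(\theta_1,\dots,\theta_d)|$. We evaluate $\delta$ as in
\cite{Vitale,Molchanov}. Symmetry and the identity
$|a|=\frac2\pi\int_0^\infty(1-\cos ra)\,r^{-2}dr$ give
\[
  \E h([0,\theta_1],u)=\tfrac12\E|\langle\theta_1,u\rangle|
  =\frac1\pi\int_0^\infty\frac{1-e^{-r^\alpha h(K,u)^\alpha}}{r^2}\,dr
  =\frac{\Gamma(1-1/\alpha)}{\pi}\,h(K,u).
\]
In each argument, the mixed volume is an integral of the support
function. Taking the expectation in one argument at a time, we obtain
\begin{equation}\label{eq:delta}
  \delta=d!\,\E V([0,\theta_1],\dots,[0,\theta_d])
  =d!\,\frac{\Gamma(1-1/\alpha)^d}{\pi^d}\,V_d(K).
\end{equation}

For $0=t_0<t_1<\dots<t_d$, subtracting consecutive columns replaces the
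vectors $X(t_k)$ in a determinant by independent increments,
distributed as $(t_k-t_{k-1})^{1/\alpha}\theta_k$. Hence
\[
  \E|\det(X(t_1),\dots,X(t_d))|
  =\delta\prod_{k=1}^d(t_k-t_{k-1})^{1/\alpha}.
\]
Theorem~\ref{thm:walk} for the walk $S_m=X(m/n)$ now reads
\[
  \E V_d(C_n)=\delta\int_{(0,1]^d}g\Bigl(\frac{\lceil nt\rceil}{n}\Bigr)dt,
  \qquad
  g(t)=\prod_{k=1}^d\frac{(t_k-t_{k-1})_+^{1/\alpha}}{t_k},
\]
where $t_0=0$ and the ceiling is taken coordinatewise.

Let $n\to\infty$ along the powers of $2$. The hulls $C_n$ increase, and
their union is a convex set which, by right-continuity, is dense in
$Z$. Thus $V_d(C_n)\uparrow V_d(Z)$. The function $g$ is continuous on
$(0,1]^d$, and $g(\lceil nt\rceil/n)\le\prod_kt_k^{1/\alpha-1}$, which
is integrable. Monotone convergence on the left and dominated
convergence on the right yield
$\E V_d(Z)=\delta\int_{(0,1]^d}g(t)\,dt$.

On $\{0<t_1<\dots<t_d<1\}$ substitute $t_k=v_kv_{k+1}\cdots v_d$ with
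$v\in(0,1)^d$. Then $dt/(t_1\cdots t_d)=dv/(v_1\cdots v_d)$, and the
integral splits into Beta integrals:
\begin{align*}
  \int_{(0,1]^d}g(t)\,dt
  &=\int_0^1v^{d/\alpha-1}dv\;
  \prod_{k=1}^{d-1}\int_0^1v^{k/\alpha-1}(1-v)^{1/\alpha}dv\\
  &=\frac\alpha d\prod_{k=1}^{d-1}
  \frac{\Gamma(1/\alpha)\,\Gamma(k/\alpha)}{(k+1)\,\Gamma((k+1)/\alpha)}
  =\frac{\Gamma(1/\alpha)^d}{d!\,\Gamma(1+d/\alpha)}.
\end{align*}
Multiplying by \eqref{eq:delta} completes the proof.
\end{proof}

\begin{remark}
Formula \eqref{eq:walk} is a rearrangement of the known one. By
exchangeability, its numerator is symmetric in the gaps
$l_k=m_k-m_{k-1}$, where $m_0=0$. Averaging $1/(m_1\cdots m_d)$ over
the $d!$ orderings of the gaps gives $1/(d!\,l_1\cdots l_d)$. This is
the form found in \cite[Cor.~2]{VZ} and, for exchangeable steps without
general position, in \cite[Th.~3.1]{BZ1}.
\end{remark}

\begin{example}
For the standard Brownian motion, $\alpha=2$ and $K=B^d/\sqrt2$.
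Theorem~\ref{thm:main} gives
$\E V_d(Z)=(\pi/2)^{d/2}\,\Gamma(1+d/2)^{-2}$, in agreement with
\cite{Eldan}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNB} O.~Barndorff-Nielsen and G.~Baxter, \emph{Combinatorial
lemmas in higher dimensions}, Trans. Amer. Math. Soc. \textbf{108}
(1963), 313--325.

\bibitem{Baxter} G.~Baxter, \emph{A combinatorial lemma for complex
numbers}, Ann. Math. Statist. \textbf{32} (1961), 901--904.

\bibitem{BZ1} A.~Bolotin and D.~Zaporozhets, \emph{Expected mixed
volumes of convex hulls of random walks and L\'evy processes},
arXiv:2610.10228 (2026).

\bibitem{BZ2} A.~Bolotin and D.~Zaporozhets, \emph{Absorption
probabilities of random walks without symmetry or general position},
arXiv:2610.33216 (2026).

\bibitem{Eldan} R.~Eldan, \emph{Volumetric properties of the convex hull
of an $n$-dimensional Brownian motion}, Electron. J. Probab.
\textbf{19} (2014), no.~45, 1--34.

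\bibitem{Kac} M.~Kac, \emph{Toeplitz matrices, translation kernels and a
related problem in probability theory}, Duke Math. J. \textbf{21}
(1954), 501--509.

\bibitem{KLM} J.~Kampf, G.~Last and I.~Molchanov, \emph{On the convex
hull of symmetric stable processes}, Proc. Amer. Math. Soc.
\textbf{140} (2012), 2527--2535.

\bibitem{Molchanov} I.~Molchanov, \emph{Convex and star-shaped sets
associated with multivariate stable distributions. I. Moments and
densities}, J. Multivariate Anal. \textbf{100} (2009), 2195--2213.

\bibitem{MW} I.~Molchanov and F.~Wespi, \emph{Convex hulls of L\'evy
processes}, Electron. Commun. Probab. \textbf{21} (2016);
arXiv:1512.07015.

\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The
Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

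\bibitem{Spitzer} F.~Spitzer, \emph{A combinatorial lemma and its
application to probability theory}, Trans. Amer. Math. Soc.
\textbf{82} (1956), 323--339.

\bibitem{Vitale} R.~A.~Vitale, \emph{Expected absolute random
determinants and zonoids}, Ann. Appl. Probab. \textbf{1} (1991),
293--300.

\bibitem{VZ} V.~Vysotsky and D.~Zaporozhets, \emph{Convex hulls of
multidimensional random walks}, Trans. Amer. Math. Soc. \textbf{370}
(2018), 7985--8012.

\end{thebibliography}

\end{document}
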